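\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\epsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\mathbf e}
\newcommand{\Kb}{\overline K}

\title[Abstract key ideals]{Abstract key ideals and comparison theorems in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The extensions of a valuation of a field $K$ to a polynomial ring in one variable are described by \textbf{key polynomials}. These are due to Mac Lane \cite{ML} for discrete valuations of rank one and to Vaqui\'e \cite{V} in general.

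Decaup, Mahboub and Spivakovsky \cite{DMS} gave a second definition, based on the invariant
\[
\eps_\mu(f)=\max_{\beta\ge1}\frac{\mu(f)-\mu(\partial_\beta f)}{\beta}.
\]
A monic $Q$ is an \textbf{abstract key polynomial} for $\mu$ if $\eps_\mu(f)<\eps_\mu(Q)$ whenever $\deg f<\deg Q$. They proved that such a $Q$ and its immediate successors are Mac Lane--Vaqui\'e key polynomials for the truncation $\mu_Q$, and they obtained a partial converse.

The one-variable picture has since been completed. Alberich-Carrami\~nana, Boix, Fern\'andez, Gu\`ardia, Nart and Ro\'e \cite{A} turned the comparison into an equivalence and treated limit key polynomials; see also \cite{NS,N21}. Novacoski \cite{N19} identified abstract key polynomials with the minimal pairs of Alexandru, Popescu and Zaharescu \cite{APZ}, a link refined recently in \cite{DM}. In several variables, residually transcendental extensions are discussed in \cite{Z}, and tamely ramified forms of polydiscs in \cite{Du,Ch}. We know of no comparison theorem in more than one variable.

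We prove such theorems for $R=K[x_1,\dots,x_n]$, for every $n$ and every valued field $K$. There is no hypothesis on the rank, the characteristic or the defect, and $K$ need not be henselian. To a valuation $\mu$ of $R$ and an $n$-tuple of values $\eps$, called a \textbf{level}, we attach a \textbf{truncation} $\mu_\eps\le\mu$. Key polynomials are replaced by ideals of finite codimension, and the codimension plays the role of the degree. Both notions of key polynomial then have direct analogues (Definitions \ref{defMLV} and \ref{defabs}). Our main results are the following.

Theorem \ref{structure}: If $\m$ is an abstract key ideal at level $\eps$, then $\gr_{\mu_\eps}R$ is a polynomial ring over $\gr(R/\m)$ in the initial forms of $n$ elements of $\m$.

Theorem \ref{comparison}: The abstract key ideals at level $\eps$, when they exist, are exactly the Mac Lane--Vaqui\'e key ideals of minimal degree for $\mu_\eps$. Theorem \ref{allMLV} determines the Mac Lane--Vaqui\'e key ideals of every degree.

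Theorem \ref{successor}: An ideal on which $\mu_\eps<\mu$ is a Mac Lane--Vaqui\'e key ideal for $\mu_\eps$ if and only if its degree is minimal for this property. It is then an abstract key ideal at every higher level that it reaches.

Every level has abstract key ideals once some of the variables are adjoined to $K$ (Proposition \ref{alllevels}). For $n=1$ we recover the two direct theorems of \cite{DMS} and their converses from \cite{A}. For $n\ge2$ the key elements cannot in general be found one variable at a time (Example \ref{ex1}), and truncations cannot be replaced by arbitrary valuations below $\mu$ (Example \ref{ex2}).

The one-variable proofs rest on Euclidean division. Our substitute for it is Theorem \ref{lifting}: if $a$ is a point of minimal degree in a polydisc, then every non-zero element of $K(a)$ is the value at $a$ of a polynomial over $K$ with no zero in the polydisc. Two ingredients are borrowed. The formula for $\mu_\eps$ is that of Berkovich's contractions \cite{B}. Lemma \ref{monoid} adapts the classical argument on algebras stable under differential operators \cite{H,G}.

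Notation is fixed in \S\ref{prelim}. Key ideals are defined and studied in \S\ref{key}, and \S\ref{relation} contains the comparison theorems and the examples.

\section{Preliminaries and notation}\label{prelim}

Let $x=(x_1,\dots,x_n)$ and $R=K[x]$. Let $\mu$ be a valuation of $R$; we allow $\mu^{-1}(\infty)\neq0$. A \textbf{level} is an $n$-tuple $\eps=(\eps_1,\dots,\eps_n)$ of elements of an ordered group containing the finite values of $\mu$.

\begin{itemize}
\item We fix an algebraically closed valued field $(\Omega,v)$ containing $K$, a point $\xi\in\Omega^n$ such that $\mu(f)=v(f(\xi))$ for all $f\in R$, and elements $\pi_i\in\Omega$ with $v(\pi_i)=\eps_i$. The residue field of $\Omega$ is $k$, and $\Kb$ is the algebraic closure of $K$ in $\Omega$.
\item An \textbf{algebraic point} is an element $a\in\Kb^n$. Its degree is $\deg a=[K(a):K]$, and $\m_a\subset R$ is its ideal. The \textbf{degree} of an ideal $J$ is $\deg J=\dim_KR/J$.
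\item For a valuation $\rho$ of $R$, let $\gr_\rho R=\bigoplus_\gamma\{\rho\ge\gamma\}/\{\rho>\gamma\}$. We write $\ini_\rho f$ for the initial form of $f$, and $\ini_\rho J$ for the ideal generated by the initial forms of the elements of $J$. We write $f\sim_\rho g$ if $\rho(f-g)>\rho(f)$.
\item A \textbf{graded field} is a graded domain whose non-zero homogeneous elements are invertible. A homogeneous element of a graded domain which is algebraic over a graded subfield has a homogeneous minimal polynomial and generates a graded field. If $L/K$ is algebraic, the homogeneous elements of $\gr_vL$ are algebraic over $\gr_vK$.
\item The operators $\partial_\beta$, $\beta\in\mathbb N^n$, are defined by $f(x+y)=\sum\partial_\beta f(x)\,y^\beta$. The standard basis of $\mathbb N^n$ is $\e_1,\dots,\e_n$. We order $\mathbb N^n$ lexicographically, comparing the last coordinates first.
\end{itemize}

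\begin{defn}
The \textbf{truncation} of $\mu$ at level $\eps$ is
\begin{equation}\label{trunc}
\mu_\eps(f)=\min_{\beta\in\mathbb N^n}\{\mu(\partial_\beta f)+\beta\cdot\eps\}.
\end{equation}
We call $f$ \textbf{stable} if $\mu(f)<\mu(\partial_\beta f)+\beta\cdot\eps$ for all $\beta\ne0$.
\end{defn}

From now on $\rho=\mu_\eps$ and $\ini=\ini_\rho$. Put $\xi+\pi t=(\xi_i+\pi_it_i)_i$. Then $\rho(f)$ is the Gauss value of $f(\xi+\pi t)\in\Omega[t]$. So $\rho$ is a valuation, defined on all of $\Omega[x]$, and $\rho\le\mu$. If $\mu(f)<\infty$, then $\mu_\eps(f)=\mu(f)$ for all large $\eps$.

For $z\in\Omega^n$ consider the polydiscs
\[
B=\{y\in\Omega^n: v(y_i-\xi_i)\ge\eps_i\ \forall i\},\qquad
B^-(z)=\{y\in\Omega^n: v(y_i-z_i)>\eps_i\ \forall i\}.
\]
The \textbf{reduction} of $z\in B$ is the point $\bar z\in k^n$ given by the residues of the $(z_i-\xi_i)/\pi_i$. For $f\ne0$, divide $f(\xi+\pi t)$ by a scalar of value $\rho(f)$ and take residues. This gives a non-zero polynomial $\red f\in k[t]$, well defined up to $k^*$. Let $\lead f\in\mathbb N^n$ be its largest exponent; it is the largest $\beta$ attaining the minimum in \eqref{trunc}. The following facts are immediate.
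\begin{enumerate}
\item Replacing $\xi$ by another point of $B$ translates $t$ and changes neither $\rho$ nor $\lead$.
\item $\lead f$ depends only on $\ini f$, and $\lead(fg)=\lead f+\lead g$.
\item For $z\in B$ we have $v(f(z))\ge\rho(f)$, with equality if and only if $(\red f)(\bar z)\ne0$.
\item $f$ is stable if and only if $\red f$ is constant, if and only if $f\sim_\rho f(z)$ for one (or every) $z\in B$.
\item If $\partial_\beta\red f\ne0$, then $\red\partial_\beta f=\partial_\beta\red f$.
\end{enumerate}
By (3), evaluation at $z\in B$ induces a graded homomorphism $\varphi_z:\gr_\rho R\to\gr_vK(z)$. Its kernel $\p_z$ is a prime ideal which depends only on $\bar z$.

\begin{lem}\label{zeros}
Let $f_1,\dots,f_n\in R$ satisfy $\lead f_i=m_i\e_i$ with $m_i\ge1$. The polynomials $\red f_i$ have a common zero in $k^n$. Each such zero is the reduction of an algebraic point $b\in B$ at which all the $f_i$ vanish. If all the $K$-conjugates of $b$ lie in $B$, then $\deg b\le m_1\cdots m_n$.
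\end{lem}

\begin{proof}
Let $O$ be the valuation ring of $\Omega$. Scale $f_i(\xi+\pi t)$ to a polynomial $H_i\in O[t]$ with non-zero residue, and put $A=O[t]/(H_1,\dots,H_n)$. Up to a constant, $\red f_i$ lies in $k[t_1,\dots,t_i]$ and is monic of degree $m_i$ in $t_i$. So the $\red f_i$ form a regular sequence, and $A\otimes k$ has dimension $m=m_1\cdots m_n$.

Since $O$ is henselian, $A=A_0\times A_1$ with $A_0$ finite over $O$ and $A_1\otimes k=0$ \cite[18.5.11]{EGA}. Since the $H_i$ form a regular sequence on the special fibre, $A_0$ is flat over $O$ \cite[11.3.8]{EGA}. Thus $A_0$ is free of rank $m$. It is a product of local rings, indexed by the common zeros of the $\red f_i$. Each factor admits an $O$-homomorphism to $\Omega$, necessarily with image $O$. This gives a zero $b\in B$ with the prescribed reduction.

All the common zeros of the $f_i$ in $B$ lie in $\operatorname{Spec}(A_0\otimes\Omega)$, which is a finite open and closed part of their zero scheme. So $b$ is an isolated zero, hence algebraic. If its conjugates lie in $B$, then $K(b)\otimes_K\Omega$ is a quotient of $A_0\otimes\Omega$.
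\end{proof}

Let $u=(u_1,\dots,u_n)$ be new variables. Extend $\rho$ to $\Omega[x,u]$ by
\[
\rho\Big(\sum g_\alpha u^\alpha\Big)=\min_\alpha\{\rho(g_\alpha)-\alpha\cdot\eps\},
\]
and put $\ell_z=\sum u_i(x_i-z_i)$ for $z\in\Omega^n$.

\begin{lem}\label{forms}
Let $\Phi=\sum g_\alpha u^\alpha$ be a product of forms $\ell_z$ with $z\notin B$. Then some $g_\alpha$ is stable and satisfies $\rho(g_\alpha)-\alpha\cdot\eps=\rho(\Phi)$.
\end{lem}

\begin{proof}
For $z\notin B$ we have $\rho(\ell_z(\xi,u))<0=\rho(\ell_z-\ell_z(\xi,u))$. Hence $\Phi\sim_\rho\Phi(\xi,u)$. Choose $\alpha$ with $v(g_\alpha(\xi))-\alpha\cdot\eps=\rho(\Phi)$. Then $g_\alpha\sim_\rho g_\alpha(\xi)$.
\end{proof}

\section{Key ideals}\label{key}

\subsection{Key ideals of Mac Lane--Vaqui\'e}

\begin{defn}\label{defMLV}
An ideal $J\subset R$ of finite degree is a \textbf{Mac Lane--Vaqui\'e key ideal} for a valuation $\nu$ of $R$ if it is
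\begin{enumerate}
\item $\nu$-irreducible: $\ini_\nu J$ is a prime ideal;
\item $\nu$-minimal: $\deg J'\ge\deg J$ for every ideal $J'$ with $\ini_\nu J'\subset\ini_\nu J$.
\end{enumerate}
\end{defn}

For $n=1$ we have $\deg(f)=\deg f$ and $\ini_\nu(fR)=(\ini_\nu f)$. So $(Q)$ is such an ideal exactly when the monic polynomial $Q$ is a Mac Lane--Vaqui\'e key polynomial.

\subsection{Abstract key ideals}

\begin{defn}\label{defabs}
An ideal \textbf{reaches} the level $\eps$ if it contains no stable polynomial. An \textbf{abstract key ideal} for $\mu$ at level $\eps$ is an ideal of finite degree which reaches $\eps$ and whose degree is minimal for this property.
\end{defn}

For $n=1$, the ideal $(f)$ reaches $\eps$ if and only if $\eps_\mu(f)\ge\eps$. So a monic $Q$ with $\mu(Q)<\infty$ is an abstract key polynomial exactly when $(Q)$ is an abstract key ideal at level $\eps_\mu(Q)$.

\begin{lem}\label{reach}
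An ideal $J$ of finite degree reaches $\eps$ if and only if it has a zero in $B$. Consequently, the abstract key ideals at level $\eps$ are the ideals $\m_a$, where $a$ has minimal degree among the algebraic points of $B$.
\end{lem}

\begin{proof}
A stable polynomial has no zero in $B$. Conversely, suppose that $J$ has no zero in $B$, and let $\m_z\supset J$. The coefficients of the norm $N_{K(z)/K}(\ell_z)$ with respect to $u$ lie in $\m_z$. One of them is stable by Lemma \ref{forms}. Since $J$ contains a product of such ideals $\m_z$, it contains a stable polynomial.
\end{proof}

\subsection{The graded algebra of a truncation}

\begin{lem}\label{monoid}
There are a subset $D\subset\{1,\dots,n\}$ and positive integers $q_i$, $i\in D$, such that
\[
\{\lead f: 0\ne f\in R\}=\sum_{i\in D}\mathbb Nq_i\e_i.
\]
If $B$ contains an algebraic point, then $D=\{1,\dots,n\}$.
\end{lem}

\begin{proof}
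The left side is a monoid $\Sigma$. By (5), if $m\in\Sigma$ and $\binom m\beta\ne0$ in $k$, then $m-\beta\in\Sigma$. Let $m\in\Sigma$ with $m_i\ne0$. Let $s$ be the largest power of $\operatorname{char}k$ dividing $m_i$, with $s=1$ in characteristic zero. Then $\binom{m_i}s\ne0$ in $k$, so taking $\beta=m-s\e_i$ gives $s\e_i\in\Sigma$.

Let $q_i$ be the least positive integer with $q_i\e_i\in\Sigma$, and let $D$ be the set of $i$ for which it exists. Applied to $m=q_i\e_i$, the above shows that $q_i$ is $1$ or a power of the characteristic. For general $m$ we have $q_i\le s$, so $q_i$ divides $s$ and hence $m_i$.

If $a\in B$ is algebraic, the minimal polynomial of $a_i$ is an element of $K[x_i]$ which is not stable. So $i\in D$.
\end{proof}

\begin{prop}\label{alllevels}
Let $I$ be the complement of $D$. Then $\mu$ extends to the polynomial ring $R'=K(x_I)[x_D]$ over the field $K(x_I)$. This ring has abstract key ideals at level $(\eps_i)_{i\in D}$, and the truncation at this level restricts to $\mu_\eps$ on $R$.
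\end{prop}

\begin{proof}
A non-zero $f\in K[x_I]$ has $\lead f=0$. So it is stable and $\mu(f)<\infty$. For every non-zero $f\in R$, the minimum in \eqref{trunc} is attained at $\lead f$, which is supported on $D$. So the two truncations agree on $R$, as do the two functions $\lead$. Now apply Lemma \ref{zeros} in $R'$ to polynomials with leading exponents $q_i\e_i$, $i\in D$, and use Lemma \ref{reach}.
\end{proof}

\emph{From now on we assume that $B$ contains an algebraic point.} Choose $P_i\in R$ with $\lead P_i=q_i\e_i$. Let $V$ be the $K$-span of the monomials $x^m$ with $m_i<q_i$ for all $i$. If $0\ne f\in V$, the exponents of $\red f$ satisfy the same bounds, so $\lead f=0$ by Lemma \ref{monoid}. Thus
\begin{equation}\label{V}
\dim_KV=q_1\cdots q_n,\quad\text{and every non-zero element of $V$ is stable.}
\end{equation}
Let $G_0\subset\gr_\rho R$ be the span of the initial forms of the stable polynomials. It is a graded subring, and its non-zero homogeneous elements are exactly these initial forms.

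\begin{prop}\label{polyring}
The ring $G_0$ is a graded field. For any choice of the $P_i$, their initial forms are algebraically independent over $G_0$, and $\gr_\rho R=G_0[\ini P_1,\dots,\ini P_n]$.
\end{prop}

\begin{proof}
Let $a\in B$ be algebraic. By (4), $\varphi_a$ embeds $G_0$ in $\gr_vK(a)$. So the homogeneous elements of $G_0$ are algebraic over $\gr_vK$, and $G_0$ is a graded field.

Polynomials $g_jP^j$, with $g_j$ stable and $j\in\mathbb N^n$ distinct, have distinct leading exponents. This proves the algebraic independence.

Let $f\ne0$ and $m=\lead f$. There is a monomial $g=P^j$ with $\lead g=m$. By (5), $\partial_mf$ and $\partial_mg$ are stable, so there is a stable $h$ with $h\,\partial_mg\sim_\rho\partial_mf$. Then $f(\xi+\pi t)$ and $(hg)(\xi+\pi t)$ have the same Gauss value. After division by a common scalar, their residues have the same leading term. Hence either $f\sim_\rho hg$, or $\ini f=\ini(hg)+\ini(f-hg)$ with $\lead(f-hg)<m$. We conclude by induction on $m$.
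\end{proof}

\begin{lem}\label{residual}
Let $b\in B$ be algebraic. There are $f_1,\dots,f_n\in R$ and integers $m_i\ge1$ such that
\[
\lead f_i=m_i\e_i,\qquad(\red f_i)(\bar b)=0,\qquad m_1\cdots m_n\le\deg b.
\]
\end{lem}

\begin{proof}
Identify $G_0$ with its image under $\varphi_b$, and put $y_i=\varphi_b(\ini P_i)$. Let $d_i$ be the degree of $y_i$ over the graded field $G_0[y_1,\dots,y_{i-1}]$. Lift its minimal polynomial to a homogeneous element of $G_0[\ini P_1,\dots,\ini P_i]$ which is monic of degree $d_i$ in $\ini P_i$. This element lies in $\p_b$ and is the initial form of some $f_i\in R$. We have $\lead f_i=m_i\e_i$ with $m_i=d_iq_i$.

The monomials $y^j$ with all $j_i<d_i$ are linearly independent over $G_0$. Let $g=\sum g_jP^j$ be a sum over these $j$, with $g_j\in V$ not all zero. By \eqref{V} and Proposition \ref{polyring}, $\ini g\notin\p_b$, so $g(b)\ne0$. Hence $\deg b\ge\dim V\cdot d_1\cdots d_n=m_1\cdots m_n$.
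\end{proof}

\subsection{Stable representatives}

\begin{thm}\label{lifting}
Let $a$ have minimal degree among the algebraic points of $B$. Then every non-zero $c\in K(a)$ equals $f(a)$ for some stable $f\in R$.
\end{thm}

We take $a$ as the centre of $B$. For a field $K\subset F\subset\Kb$, let $\mathcal L(F)$ be the following assertion: \emph{if $a$ has minimal degree over $F$ among the algebraic points of $B$, then every non-zero element of $F(a)$ is the value at $a$ of a stable element of $F[x]$.}

Let $w$ be a coarsening of $v$ on $\Omega$, given by a convex subgroup $\Delta_w$. Everything above applies to $w$, with centre $a$ and level $(w(\pi_i))_i$. We write $\rho_w$, $B_w$, $k_w$, $\lead_w$ and ``$w$-stable'' for the resulting notions. The value $\rho_w(f)$ is the class of $\rho(f)$ modulo $\Delta_w$. So $B\subset B_w$, and $w$-stable polynomials are stable.

Call $F$ \textbf{adapted to} $w$ if $(F,w)$ is henselian and $\sigma a\in B_w$ for all $\sigma\in\Aut(\Kb/F)$. In that case every such $\sigma$ preserves $B_w\cap\Kb^n$. By (1), it also preserves $\rho_w$ and $\lead_w$ on $\Kb[x]$.

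\begin{lem}\label{LA}
If $F$ is adapted to $v$, then $\mathcal L(F)$ holds.
\end{lem}

\begin{proof}
Form $P_i$ and $V$ over $F$. By Lemma \ref{zeros}, the $P_i$ have a common zero in $B$ of degree at most $\dim_FV$. So if $a$ has minimal degree, then $[F(a):F]\le\dim_FV$. Evaluation $V\to F(a)$ is injective by \eqref{V}, hence bijective.
\end{proof}

\begin{lem}\label{LB}
Let $(F,w)$ be henselian. There is a finite separable extension $F_1$ of $F$, adapted to $w$, such that $\mathcal L(F_1)$ implies $\mathcal L(F)$.
\end{lem}

\begin{proof}
The group $G=\Aut(\Kb/F)$ preserves $w$. So $G_1=\{\sigma\in G:\sigma a\in B_w\}$ is the stabilizer of $B_w\cap\Kb^n$. It contains $\Aut(\Kb/F(b))$ for every algebraic $b\in B$. The corresponding finite separable extension $F_1$ is adapted to $w$ and lies in every such $F(b)$. Assume that $a$ has minimal degree over $F$. Then it has minimal degree over $F_1$, and $F_1(a)=F(a)$.

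Put $N=N_{F(a)/F}(\ell_a)$, $N_1=N_{F(a)/F_1}(\ell_a)$ and $\Phi=N/N_1\in F_1[x,u]$. The factors of $N_1$ are the $\ell_z$ for the $F$-conjugates $z$ of $a$ inside $B_w$. The factors of $\Phi$ are the $\ell_z$ for the conjugates outside $B_w$. Let $g\in F_1[x]$ be the $w$-stable coefficient of $\Phi$ given by Lemma \ref{forms}. It vanishes at the conjugates outside $B_w$.

Let $\sigma\in G\setminus G_1$, and put $\delta=\max_i\{w(\pi_i)-w(\sigma a_i-a_i)\}>0$. We have
\[
\sigma N=N,\qquad\rho_w(N_1)=0,\qquad\rho_w(\sigma N_1)\le\rho_w(\ell_{\sigma a})=-\delta .
\]
Here we used that $\rho_w(\ell_z)\le0$ for all $z$. Hence $\rho_w(\sigma\Phi)\ge\rho_w(\Phi)+\delta$, and by the choice of $g$,
\[
\rho_w(\sigma g)\ge\rho_w(g)+\delta.
\]
On the other hand, $\rho_w(x_i-\sigma a_i)\ge w(\pi_i)-\delta$. Expanding a non-zero $r\in F_1[x]$ in powers of $x-a$, we get
\[
\rho_w(\sigma r)\ge\rho_w(r)-(\deg r)\,\delta,
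\]
where $\deg r$ is the total degree. Finally, $(\sigma g)(a)=\sigma(g(\sigma^{-1}a))=0$. Write $\Tr$ for the trace from $F_1[x]$ to $F[x]$. For $s>\deg r$ we obtain
\begin{equation}\label{trace}
\Tr(g^sr)\sim_{\rho_w}g^sr,\qquad\Tr(g^sr)(a)=g(a)^sr(a).
\end{equation}

Now let $0\ne c\in F(a)$. By $\mathcal L(F_1)$, there is a stable $r\in F_1[x]$ with $r(a)=c$. Fix $s>\deg r$. By \eqref{trace}, $T=\Tr(g^s)$ is $w$-stable and takes the value $\tau=g(a)^s$ at $a$. Let $\chi$ be the minimal polynomial of $\tau$ over $F$. All its roots have $w$-value $w(\tau)$, and $\rho_w(T-\tau)>w(\tau)$. So $\rho_w(\chi(T))>w(\chi(0))$.

Define $h\in F[x]$ by $hT=1-\chi(T)/\chi(0)$. Then $hT\sim_{\rho_w}1$, so $h$ is $w$-stable, and $h(a)=1/\tau$. By \eqref{trace}, $h\Tr(g^sr)\in F[x]$ is stable and has value $c$ at $a$.
\end{proof}

\begin{lem}\label{LC}
Let $F$ be adapted to $w$. Let $w'$ be a coarsening of $v$ such that $\Delta_{w'}\subset\Delta_w$ and $\Delta_w/\Delta_{w'}$ has rank one. Let $F'\subset\Kb$ be the henselization of $(F,w')$. Then $\mathcal L(F')$ implies $\mathcal L(F)$.
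\end{lem}

\begin{proof}
If $w$ and $w'$ have the same valuation ring on $F$, then $F'=F$. Otherwise $w'$ induces a valuation of rank one on the residue field $Fw$. Consider the unramified extension of $(F,w)$ whose residue field is the henselization of $Fw$. It is henselian for $w'$, because a composite of henselian valuations is henselian \cite[Chapter 4]{EP}. So it contains $F'$. Moreover $Fw$, being of rank one, is dense in its henselization. Hence every finite subset of $F'$ lies in a field $F(\theta)\subset F'$ such that:
\begin{itemize}
\item[(i)] $\theta$ is separable, and its conjugates are $w$-integral with distinct residues;
\item[(ii)] for every $\delta\in\Delta_w$ there is $\theta_0\in F$ with $v(\theta-\theta_0)>\delta$.
\end{itemize}
For $0\ne f\in F(\theta)[x]$ write $f=\sum_{j<[F(\theta):F]}\theta^jf_{(j)}$ with $f_{(j)}\in F[x]$. For $\theta_0$ as in (ii), put
\[
f^*=\sum\theta_0^{\,j}f_{(j)}\in F[x].
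\]
By (i), the Vandermonde matrix of the conjugates of $\theta$ is invertible over the valuation ring of $w$. So each $f_{(j)}$ is a linear combination of the conjugates $\sigma f$ with $w$-integral coefficients. As $F$ is adapted to $w$, it follows that
\begin{equation}\label{orth}
\rho_w(f_{(j)})\ge\rho_w(f),\quad\text{and in case of equality}\quad\lead_wf_{(j)}\le\lead_wf.
\end{equation}
Assume that $a$ has minimal degree over $F$.

\begin{sloppypar}
\emph{Step 1: $[F(a):F]\le[F'(b):F']$ for every algebraic $b\in B$.} Apply Lemma \ref{residual} to $(F',w)$ and $b$. This gives $f_1,\dots,f_n$, with coefficients in some $F(\theta)$, such that $\lead_wf_i=m_i\e_i$ and $m_1\cdots m_n\le[F'(b):F']$. Let $\lambda_i$ be the coefficient of $t_i^{m_i}$ in $f_i(b+\pi t)$. Let $H_i,H_i^*\in k_w[t]$ be the residues of $f_i(b+\pi t)/\lambda_i$ and $f_i^*(b+\pi t)/\lambda_i$. Then $H_i(0)=0$. By \eqref{orth}, both polynomials have only exponents $\le m_i\e_i$. In particular they lie in $k_w[t_1,\dots,t_i]$.
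\end{sloppypar}

Give $k_w$ the valuation $\bar v$ induced by $v$; its value group is $\Delta_w$. By (ii) and \eqref{orth}, we can choose $\theta_0$ so that the coefficients of $H_i^*$ are as close as we wish to those of $H_i$. Then $\lead_wf_i^*=m_i\e_i$. Since $H_i$ is monic in $t_i$ and vanishes at $0$, we can apply continuity of roots to $t_1,\dots,t_n$ in turn. For suitable $\theta_0$, this gives a common zero of the $H_i^*$ with $\bar v$-integral coordinates.

By Lemma \ref{zeros} for $(F,w)$, this zero is the reduction of an algebraic point $b'\in B_w$ with $[F(b'):F]\le m_1\cdots m_n$. The $\bar v$-integrality means that $v(b_i'-b_i)\ge\eps_i$ for all $i$, so $b'\in B$. The minimality of $a$ gives the claim.

\emph{Step 2.} By Step 1, $[F'(a):F']=[F(a):F]$, and $a$ has minimal degree over $F'$. Let $0\ne c\in F(a)$. By $\mathcal L(F')$ there is a stable $r$, with coefficients in some $F(\theta)$, such that $r(a)=c$. Since $F(a)$ and $F'$ are linearly disjoint over $F$, we have $r_{(0)}(a)=c$ and $r_{(j)}(a)=0$ for $j>0$. Thus $r^*(a)=c$ for every $\theta_0$.

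By \eqref{orth}, there is $\delta\in\Delta_w$ with $\rho(r_{(j)})\ge\rho(r)-\delta$ for all $j$. By (ii), we may choose $\theta_0$ with $v(\theta^j-\theta_0^j)>\delta$ for all these $j$. Then $r^*\sim_\rho r$, so $r^*\in F[x]$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Choose a finitely generated subfield $K_0\subset K$ such that $[K_0(a):K_0]=[K(a):K]$ and $c\in K_0(a)$. If $b\in B$ is algebraic over $K_0$, then
\[
[K_0(b):K_0]\ge[K(b):K]\ge[K_0(a):K_0].
\]
So we may replace $K$ by $K_0$, and $\Omega$ by the algebraic closure of $K_0(\pi_1,\dots,\pi_n)$. Now $\Omega$ has finite transcendence degree over its prime field, so $v$ has finite rank.

Let $w_0,\dots,w_l=v$ be the coarsenings of $v$ in order, with $w_0$ trivial. We show by descending induction on $i$ that $\mathcal L(F)$ holds for every $F$ adapted to $w_i$. For $i=l$ this is Lemma \ref{LA}. If it is true for $i+1$, then Lemma \ref{LB} gives $\mathcal L$ for every field which is henselian for $w_{i+1}$, and Lemma \ref{LC} gives the assertion for $i$. Finally, $K$ is adapted to $w_0$.
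\end{proof}

\begin{rem}
For henselian $K$ the representatives can be chosen linearly. Take $w=v$ in Lemma \ref{LB}, form $V$ over $F_1$, and let $s$ exceed the degrees of the elements of $V$. By \eqref{trace} and the proof of Lemma \ref{LA}, $\Tr(g^sV)$ is a complement of $\m_a$ in $R$ whose non-zero elements are stable. For $n=1$ and any $K$, the polynomials of degree less than $\deg a$ form such a complement. We do not know whether one always exists when $n\ge2$ and $K$ is not henselian. It is not needed below.
\end{rem}

\section{The relationship between the abstract and the Mac Lane--Vaqui\'e key ideals}\label{relation}

We keep the assumption that $B$ contains an algebraic point. Equivalently, some ideal of finite degree reaches $\eps$.

\begin{thm}\label{structure}
Let $\m=\m_a$, $a\in B$, be an abstract key ideal at level $\eps$. There are $Q_1,\dots,Q_n\in\m$ with the following properties.
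\begin{enumerate}
\item[(a)] The map $\varphi_a$ identifies $G_0$ with $\gr_vK(a)$, and $\gr_{\mu_\eps}R$ is the polynomial ring $G_0[\ini Q_1,\dots,\ini Q_n]$.
\item[(b)] $\ini\m=(\ini Q_1,\dots,\ini Q_n)$.
\item[(c)] Every non-zero $f\in R$ is $\mu_\eps$-equivalent to a finite sum $\sum f_jQ^j$ with stable $f_j$. For every such sum,
\[
\mu_\eps\Big(\sum f_jQ^j\Big)=\min_j\Big\{\mu(f_j)+\sum_ij_i\,\mu_\eps(Q_i)\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The embedding $G_0\to\gr_vK(a)$ is onto by Theorem \ref{lifting}. The same theorem gives $r_i\in R$, stable or zero, with $r_i(a)=P_i(a)$. Put $Q_i=P_i-r_i\in\m$. Since $\rho(r_i)=v(P_i(a))\ge\rho(P_i)$, we have $\lead Q_i=q_i\e_i$. Proposition \ref{polyring} now gives (a) and (c). The $\ini Q_i$ generate an ideal which is maximal among the proper homogeneous ideals. It is contained in $\ini\m\subset\p_a$, which proves (b).
\end{proof}

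\begin{rem}\label{one}
Let $n=1$, let $Q$ be an abstract key polynomial, and let $\eps=\eps_\mu(Q)<\infty$. By (b) we may take $Q_1=Q$. The non-zero polynomials of degree less than $\deg Q$ are stable, and $\mu_\eps(Q)=\mu(Q)$. So (c) shows that $\mu_\eps$ is the truncation $\mu_Q$ of \cite{DMS}.
\end{rem}

The next statement extends the description of a valuation by a minimal pair \cite{APZ} to $n$ variables.

\begin{cor}
The value group of $\mu_\eps$ on $K(x)$ is $vK(a)+\sum\mathbb Z\mu_\eps(Q_i)$. Its residue field is a purely transcendental extension of the residue field of $K(a)$.
\end{cor}

\begin{proof}
The first assertion follows from (a). The residue field is the fraction field of the degree zero part of $G_0[(\ini Q_1)^{\pm1},\dots,(\ini Q_n)^{\pm1}]$. That part is a Laurent polynomial ring over the residue field of $K(a)$, with one variable for each element of a basis of $\{j\in\mathbb Z^n:\sum j_i\mu_\eps(Q_i)\in vK(a)\}$.
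\end{proof}

\begin{lem}\label{open}
Let $z\in B$.
\begin{enumerate}
\item[(a)] An ideal $J$ of finite degree has a zero in $B^-(z)$ if and only if $\ini J\subset\p_z$.
\item[(b)] If $a$ has minimal degree among the algebraic points of $B^-(z)$, then $\ini\m_a=\p_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $v\Omega$ in the lexicographic product $v\Omega\times\mathbb Z$ by $\gamma\mapsto(\gamma,0)$. Consider the valuation $f\mapsto v(f(z))$ and the level $((\eps_i,1))_i$, enlarging $\Omega$ accordingly. The algebraic points of the new polydisc are those of $B^-(z)$. A non-zero $f$ is stable for the new data if and only if $v(f(z))=\rho(f)$, that is, $\ini f\notin\p_z$. So (a) is Lemma \ref{reach}.

For (b), note that $\p_z=\p_a\supset\ini\m_a$. Let $\ini f\in\p_a$ with $f(a)\ne0$. Theorem \ref{lifting}, for the new data, gives $r\in R$ with $r(a)=f(a)$ and $\ini r\notin\p_a$. Then $\rho(r)=v(f(a))>\rho(f)$. So $f-r\in\m_a$ has the same initial form as $f$.
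\end{proof}

\begin{thm}\label{allMLV}
For an ideal $J$ of finite degree, the following are equivalent.
\begin{enumerate}
\item[(a)] $J$ is a Mac Lane--Vaqui\'e key ideal for $\mu_\eps$.
\item[(b)] $J=\m_a$ for some $a\in B$ which has minimal degree among the algebraic points of $B^-(a)$.
\end{enumerate}
In that case every zero $a\in B$ of $J$ satisfies \textup{(b)}, and $\ini J=\p_a$.
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). By Lemma \ref{open}(b), $\ini J=\p_a$ is prime. Let $J'$ be an ideal of finite degree with $\ini J'\subset\p_a$. By Lemma \ref{open}(a), it has a zero $b\in B^-(a)$. So $\deg J'\ge\deg b\ge\deg J$.

(a)$\Rightarrow$(b). The ideal $\ini J$ is proper, and initial forms of stable polynomials are units. So $J$ reaches $\eps$ and has a zero in $B$. Let $a$ be any such zero; then $\ini J\subset\p_a$.

Polynomials whose initial forms are linearly independent over $\gr_vK$ modulo $\ini J$ are linearly independent over $K$ modulo $J$. So the graded domain $\gr_\rho R/\ini J$ has finite dimension over $\gr_vK$, and it is a graded field. Hence $\ini J=\p_a$.

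For every algebraic $b\in B^-(a)$ we now have $\ini\m_b\subset\p_b=\ini J$. By $\rho$-minimality, $\deg b\ge\deg J\ge\deg a$. So $a$ has minimal degree in $B^-(a)$, and the case $b=a$ gives $J=\m_a$.
\end{proof}

\begin{thm}\label{comparison}
An ideal is an abstract key ideal for $\mu$ at level $\eps$ if and only if it is a Mac Lane--Vaqui\'e key ideal of minimal degree for $\mu_\eps$.
\end{thm}

\begin{proof}
A point $a$ of minimal degree in $B$ has minimal degree in $B^-(a)$. So, by Lemma \ref{reach} and Theorem \ref{allMLV}, abstract key ideals are Mac Lane--Vaqui\'e key ideals. By the same two results, every Mac Lane--Vaqui\'e key ideal reaches $\eps$. The two minimal degrees are therefore equal, and the theorem follows.
\end{proof}

\begin{defn}
An ideal $J$ \textbf{passes} the level $\eps$ if $\mu_\eps(f)<\mu(f)$ for every non-zero $f\in J$.
\end{defn}

For $n=1$, the ideal $(f)$ passes $\eps$ if and only if $\eps_\mu(f)>\eps$. So the immediate successors of $Q$, in the sense of \cite{DMS}, generate the ideals of minimal degree which pass $\eps_\mu(Q)$.

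\begin{thm}\label{successor}
Let $J$ be an ideal of finite degree which passes $\eps$. Then $J$ is a Mac Lane--Vaqui\'e key ideal for $\mu_\eps$ if and only if its degree is minimal among the ideals which pass $\eps$. In that case:
\begin{enumerate}
\item[(a)] $\ini J$ is the kernel of the natural map $\gr_{\mu_\eps}R\to\gr_\mu R$;
\item[(b)] if $J$ reaches a level $\eps'$ with $\eps_i'>\eps_i$ for all $i$, then $J$ is an abstract key ideal for $\mu$ at level $\eps'$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel in (a) is $\p_\xi$. An ideal passes $\eps$ if and only if its initial ideal lies in $\p_\xi$. For ideals of finite degree, this means having a zero in $B^-(\xi)$, by Lemma \ref{open}(a). For such a zero $a$ we have $B^-(a)=B^-(\xi)$ and $\p_a=\p_\xi$. So the equivalence and (a) follow from Theorem \ref{allMLV}.

If $f\ne0$ and $\mu_\eps(f)=\mu(f)$, then $f$ is stable at level $\eps'$. So every ideal which reaches $\eps'$ passes $\eps$, and (b) follows.
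\end{proof}

We close with two examples which show how the case $n\ge2$ differs from the case $n=1$.

\begin{exa}\label{ex1}
\emph{The $Q_i$ cannot be found one variable at a time.} Let $K=\mathbb F_p(s_1,s_2)((\tau))$ with $v(\tau)=1$. Let $a$ be a common zero of
\[
Q_1=x_1^p-s_1-\tau x_2,\qquad Q_2=x_2^p-s_2-\tau x_1 .
\]
Its coordinates have residues $s_1^{1/p}$ and $s_2^{1/p}$. Take $\xi=a$ and $\eps_1=\eps_2=\eta$, where $1/p<\eta<1/(p-1)$. Since $p\eta<1+\eta$, we have $\red Q_i=t_i^p$.

For $z\in B$, the elements $z_1$ and $(z_1^p-s_1)/\tau$ have residues $s_1^{1/p}$ and $s_2^{1/p}$, because $p\eta>1$. So $[K(z_1):K]\ge p^2$. The polynomial
\[
\Phi=(x_1^p-s_1)^p-\tau^ps_2-\tau^{p+1}x_1
\]
vanishes at $a_1$, so it generates an abstract key ideal of $K[x_1]$ at level $\eta$. Since $p^2\eta<p+1+\eta$, we have $\red\Phi=t_1^{p^2}$. By Theorem \ref{structure} in one variable, every non-zero element of $K[x_1]$ has its reduction in $k[t_1^{p^2}]$.

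Now let $Q_1',Q_2'$ be as in Theorem \ref{structure}, for any abstract key ideal of $R$ at level $\eps$. The ring $k[\red Q_1',\red Q_2']$ contains $t_1^p$ and $t_2^p$, so it is a polynomial ring in its two generators. If $Q_i'\in K[x_1]$, the variable $\red Q_i'$ would be a $p$-th power in this ring, which is impossible. By symmetry, neither $Q_i'$ lies in $K[x_2]$. In particular, the usual triangular generators of a maximal ideal never work here, in either order of the variables.
\end{exa}

\begin{exa}\label{ex2}
\emph{Theorem \ref{successor} fails for arbitrary valuations $\nu<\mu$.} For $n=1$, the kernel of $\gr_\nu R\to\gr_\mu R$ is always generated by the initial form of a key polynomial \cite[Th\'eor\`eme 1.15]{V}.

Let $K=\mathbb Q((\tau))$ with $v(\tau)=1$, and let $\Phi=x_2^2-x_1^3-\tau$. Let $\nu_0$ be the Gauss valuation of $K[x_1,x_2]$. For $f=\sum f_j\Phi^j$ with $\deg_{x_2}f_j\le1$, put $\nu(f)=\min\{\nu_0(f_j)+2j\}$. This is a Mac Lane augmentation of $\nu_0$ over $K(x_1)$, since $x_2^2-x_1^3$ is irreducible over $\mathbb Q(x_1)$. Let $\mu(f)=v(f(0,\sqrt\tau))$. Then $\nu\le\mu$, and the kernel contains $\ini_\nu x_1$ and $\ini_\nu x_2$.

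Suppose that the kernel equals $\ini_\nu J$ for some ideal $J$. As $\nu$ takes integer values, $x_i\equiv\tau g_i\pmod J$ with $\nu(g_i)\ge0$. Then $J$ contains $\tau+\Phi-\tau^2g_2^2+\tau^3g_1^3$, whose initial form is the unit $\ini_\nu\tau$. This is a contradiction. So the kernel is not the initial ideal of any ideal of $R$, although $\nu<\mu$ on the non-zero elements of the maximal ideal $(x_1,x_2^2-\tau)$.
\end{exa}

\end{document}
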